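\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{disc}[lem]{Remark}
\newtheorem{fact}[lem]{Fact}

\newcommand{\D}{\mathcal{D}}
\newcommand{\Db}{\D_{\mathrm b}}
\newcommand{\Df}{\D^{\mathrm f}}
\newcommand{\Dfb}{\D^{\mathrm f}_{\mathrm b}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\RHom}{\mathbf{R}\!\operatorname{Hom}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\s}{\mathfrak{S}}
\newcommand{\shift}{\mathsf{\Sigma}}
\newcommand{\wh}{\widehat}
\newcommand{\LL}{\mathbf{L}\widehat\Lambda^{\fa}}
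\newcommand{\Cech}{\check{\mathrm C}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[Adic semidualizing complexes by successive approximation]{Adic semidualizing complexes\\ by successive approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sather-Wagstaff and Wicklein proved that a bounded complex with $\fa$-torsion homology over a commutative noetherian ring is $\fa$-adically semidualizing exactly when the completion of its flat resolution is semidualizing over the completed ring. We give a short, self-contained proof, in which one successive approximation argument replaces Greenlees--May duality and MGM equivalence. The same argument yields their bijections between classes of semidualizing objects and their dualizing complex for a complete local ring.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

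In what follows, $R$ is a commutative noetherian ring, $\fa=(x_1,\dots,x_n)$ is a proper ideal, $S$ is the $\fa$-adic completion of $R$, and $K$ is the Koszul complex over $R$ on $x_1,\dots,x_n$. A hat denotes degreewise $\fa$-adic completion.

\medskip

A complete local ring carries two classical dualities. Matlis duality is represented by a torsion module, and Grothendieck duality by a complex with finitely generated homology. Sather-Wagstaff and Wicklein~\cite{SW} pass from the first object to the second by completing a resolution, with no appeal to the Cohen Structure Theorem. We reprove their result in Section~\ref{sec:dual}.

\begin{thm}[{\cite[Theorem 1.1]{SW}}]\label{thm:A}
Suppose that $(R,\m,k)$ is local and $\fa=\m$. If $F$ is a flat resolution of the injective hull $E_R(k)$, then $\wh F$ is a dualizing $S$-complex.
\end{thm}

Behind this is their notion of an $\fa$-adic semidualizing complex, recalled in Definition~\ref{defn:sd}. For $\fa=0$ it gives the semidualizing modules and complexes of Foxby~\cite{Fo1} and Christensen~\cite{Ch}. For the maximal ideal of a local ring it includes Kubik's quasi-dualizing modules~\cite{Ku}. Their main theorem characterizes these objects. We prove it for all homologically bounded complexes, as they do, in Theorem~\ref{thm:main}. For modules it reads as follows.

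\begin{thm}[{\cite[Theorem 1.2]{SW}}]\label{thm:B}
For an $R$-module $M$ and a flat resolution $F$ of $M$, the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $M$ is $\fa$-adically semidualizing.
\item $M$ is $\fa$-torsion, each $\Ext^i_R(R/\fa,M)$ is finitely generated, $\Ext^i_R(M,M)=0$ for $i\geq1$, and $\Hom_R(M,M)\cong S$ as $R$-modules.
\item $M$ is $\fa$-torsion, and $\wh F$ is a semidualizing $S$-complex.
\end{enumerate}
\end{thm}

The characterization leads to a classification. Theorem~\ref{thm:bij} proves it and identifies the maps involved.

\begin{thm}[{\cite[Theorem 1.3]{SW}}]\label{thm:C}
Up to shift and isomorphism, there are natural one-to-one correspondences between $\fa$-adic semidualizing $R$-complexes, semidualizing $S$-complexes, and $\fa S$-adic semidualizing $S$-complexes.
\end{thm}

The proof of the characterization in~\cite{SW} rests on Greenlees--May duality and MGM equivalence~\cite{AJL1,GM,PSY1}, on their $S$-linear refinements in~\cite[Section~4]{SWe}, on the finiteness criterion~\cite[Theorem~1.3]{SWs}, and on a criterion of Avramov, Iyengar, and Lipman~\cite[Proposition~3.1]{AIL}. We use none of these. Our proof consists of three elementary observations, made in Section~\ref{sec:lemmas}.
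\begin{enumerate}[(1)]
\item By the Artin--Rees Lemma, $F\to\wh F$ becomes a quasiisomorphism after tensoring with $K$.
\item If one can sum power series in a complex, then its Koszul homology detects both finite generation and vanishing, one degree at a time. This applies to $\wh F$, and equally to the two Hom complexes that measure the difference between $\RHom_R(M,M)$ and $\RHom_S(\wh F,\wh F)$.
\item An $R$-algebra map $S\to B$ is bijective as soon as $B\cong S$ as $R$-modules. Thus no homothety morphism has to be followed through a diagram.
\end{enumerate}
In particular, we need neither the category of derived complete complexes nor any description of $\wh F$ other than its definition.

The ingredients have clear antecedents. Organizing torsion and completion around the maps inverted by $K\otimes-$ is the viewpoint of Dwyer and Greenlees~\cite{DG}, and Lemma~\ref{lem:hom} is the small part of Greenlees--May duality that we need. Christensen and Sather-Wagstaff~\cite{CS} use Koszul complexes to descend semidualizing complexes. The proof of~(1) is the usual proof that completions of flat modules are flat. Observation~(2) is a form of Nakayama's Lemma for complete objects; compare Simon~\cite{Si}, Porta, Shaul, and Yekutieli~\cite[Theorem~2.2 and Remark~2.6]{PSY2}, and Maillard and \v{S}\v{t}ov\'{\i}\v{c}ek~\cite[Section~3]{MS}. Observation~(3) is a variant of~\cite[Proposition~3.1]{AIL} with no finiteness hypothesis. The correspondence underlying Section~\ref{sec:transfer} appears in~\cite[Section~2.5]{AJL2}, \cite[Section~3]{PSY2}, and~\cite[Theorem~6.3]{SWe}. Lyu~\cite{Ly} gives yet another proof that complete local rings have dualizing complexes. What this note contributes is the direct route from (1)--(3) to the three theorems above.

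\section{Background}

\subsection*{Derived Categories}
Complexes are indexed homologically, and unadorned tensor products are over $R$. We write $\D(R)$ for the derived category and $\simeq$ for its isomorphisms. The subcategories $\Db(R)$ and $\Df(R)$ consist of the complexes whose homology is bounded and degreewise finitely generated, respectively; their intersection is $\Dfb(R)$. Every complex has semi-projective and semi-injective resolutions; see~\cite{AF}. A \emph{flat resolution} means a semi-flat one, for instance a quasiisomorphism from a bounded below complex of flat modules.

\subsection*{Koszul Complexes}
The following properties are standard.

\begin{fact}\label{fact:K}
Let $A$ be $R$ or $S$, and let $X$ and $Y$ be $A$-complexes.
\begin{enumerate}[(a)]
\item\label{K1} One has $K=K(x_1)\otimes\dots\otimes K(x_n)$, and $K(x)\otimes X$ is the mapping cone of multiplication by $x$ on $X$. Hence there are exact sequences
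\[0\to \HH_i(X)/x\HH_i(X)\to\HH_i(K(x)\otimes X)\to(0:_{\HH_{i-1}(X)}x)\to0.\]
\item\label{K2} The ideal $\fa$ annihilates $\HH(K\otimes X)$.
\item\label{K3} Since $K$ is a bounded complex of finite free modules with dual $\shift^{-n}K$, one has
\[K\otimes\RHom_A(X,Y)\simeq\RHom_A(X,K\otimes Y)\simeq\shift^n\RHom_A(K\otimes X,Y).\]
\end{enumerate}
\end{fact}

A morphism $f$ is a \emph{$K$-equivalence} if $K\otimes f$ induces an isomorphism on homology. If two of $f$, $g$, and $gf$ are $K$-equivalences, then so is the third.

\subsection*{Torsion and Completion}
The ring $S$ is noetherian and flat over $R$, one has $S/\fa^tS=R/\fa^t$ for all $t$, and finitely generated $S$-modules are $\fa$-adically complete; see~\cite[\S8]{Ma}. It follows that an $\fa$-torsion $R$-module $T$ is an $S$-module in a unique compatible way, that $T\cong S\otimes T$, and that $R$-linear maps between such modules are $S$-linear. The derived completion $\LL\colon\D(R)\to\D(S)$ is defined by $\LL(M)=\wh F$, where $F$ is a flat resolution of $M$.

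We say that a complex is \emph{torsion} if its homology modules are $\fa$-torsion.

\begin{fact}\label{fact:J}
Let $J$ be the minimal injective resolution of $M\in\Db(R)$. Then $M$ is torsion if and only if every module $J_i$ is $\fa$-torsion. Indeed, for $x\in\fa$ the localization $J_x$ is the minimal injective resolution of $M_x$, so it is zero precisely when $M_x\simeq0$.

In~\cite{SW} this condition is written $\operatorname{supp}_R(M)\subseteq\operatorname{V}(\fa)$. The two agree because $\operatorname{supp}_R(M)$ is the set of primes $\mathfrak p$ for which $E_R(R/\mathfrak p)$ occurs in $J$; see~\cite[Remark~2.9]{Fo2}.
\end{fact}

\begin{defn}\label{defn:sd}
A complex $C\in\Dfb(S)$ is \emph{semidualizing} if the homothety morphism $\chi_C\colon S\to\RHom_S(C,C)$ is an isomorphism. It is \emph{dualizing} if it also has finite injective dimension.

Let $M\in\Db(R)$ be torsion, with $J$ as in Fact~\ref{fact:J}. The action of $S$ on $J$ defines a homothety morphism $\chi_M\colon S\to\Hom_R(J,J)\simeq\RHom_R(M,M)$. The complex $M$ is \emph{$\fa$-adically finite} if $K\otimes M\in\Dfb(R)$. It is \emph{$\fa$-adically semidualizing} if, in addition, $\chi_M$ is an isomorphism in $\D(R)$.

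The sets of shift-isomorphism classes of these two kinds of semidualizing complexes are denoted $\s(S)$ and $\s^{\fa}(R)$.
\end{defn}

In~\cite{SW}, adic finiteness is defined by a list of equivalent conditions, of which ours is the first. The two others that occur in the theorems are derived from it below, in Proposition~\ref{prop:compare}\eqref{cmp1} and Lemma~\ref{lem:ext}.

\section{Koszul Equivalences and Homothety Morphisms}\label{sec:lemmas}

Here we prove the three observations from the introduction.

\begin{lem}\label{lem:flat}
If $F$ is a complex of flat $R$-modules, then the natural maps $F\to\wh F$ and $S\otimes F\to\wh F$ are $K$-equivalences.
\end{lem}

\begin{proof}
Fix a flat module $G$, and set $\Phi(N)=\wh{N\otimes G}$ for finitely generated $R$-modules $N$. This functor is exact. Indeed, given an exact sequence $0\to N'\to N\to N''\to0$, tensor the exact sequences
\[0\to N'/(N'\cap\fa^tN)\to N/\fa^tN\to N''/\fa^tN''\to0\]
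with $G$ and take the inverse limit. The result is exact since the transition maps are onto, and its first term is $\Phi(N')$ by the Artin--Rees Lemma.

Exact functors commute with homology. So $K\otimes G\to\Phi(K)=K\otimes\wh G$ induces the maps $\HH_i(K)\otimes G\to\Phi(\HH_i(K))$, which are bijective because $\fa\HH_i(K)=0$. Apply this to each $G=F_j$. As $K$ is bounded, the map of total complexes $K\otimes F\to K\otimes\wh F$ is a quasiisomorphism.

Finally, $F\to S\otimes F$ is a $K$-equivalence, since $S$ is flat and $\HH(K\otimes F)$ is killed by $\fa$. Hence so is $S\otimes F\to\wh F$.
\end{proof}

\begin{defn}
Call an $S$-complex $X$ \emph{complete} if it is the inverse limit of a tower of $S$-complexes $X^{(t)}$ with $\fa^tX^{(t)}=0$. For $x\in\fa$ and $y_0,y_1,\ldots\in X_i$, the series $\sum_ux^uy_u$ then defines an element of $X_i$, since it is a finite sum in each $X^{(t)}$.
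\end{defn}

\begin{ex}\label{ex:complete}
The following complexes are complete.
\begin{enumerate}[(a)]
\item\label{c1} The completion $\wh Y=\varprojlim Y/\fa^tY$ of any $R$-complex $Y$.
\item\label{c2} The complexes $K(x)\otimes X=\varprojlim K(x)\otimes X^{(t)}$ and $\Hom_S(P,X)=\varprojlim\Hom_S(P,X^{(t)})$, where $X$ is complete and $P$ is any $S$-complex.
\item\label{c3} The complex $\Hom_R(T,Y)=\varprojlim\Hom_R((0:_T\fa^t),Y)$, where $T$ is a complex of $\fa$-torsion modules and $Y$ is any $R$-complex.
\end{enumerate}
\end{ex}

The next lemma is our main tool. It has no boundedness or flatness hypothesis, so it applies to all of these examples.

\begin{lem}\label{lem:nak}
Let $X$ be a complete $S$-complex and $i$ an integer. If $\HH_i(K\otimes X)$ is finitely generated over $S$ (respectively, is zero), then so is $\HH_i(X)$.
\end{lem}

\begin{proof}
By Example~\ref{ex:complete}\eqref{c2} we can remove the factors of $K$ one at a time. So it suffices to treat $K(x)$ in place of $K$, where $x\in\fa$. By Fact~\ref{fact:K}\eqref{K1}, the module $\HH_i(X)/x\HH_i(X)$ is generated by the classes of finitely many cycles $z_1,\dots,z_m$, with $m=0$ in the vanishing case. Given a cycle $w_0\in X_i$, choose recursively $s_{uj}\in S$, $y_u\in X_{i+1}$, and cycles $w_{u+1}\in X_i$ such that
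\[w_u=\sum_{j=1}^m s_{uj}z_j+\partial y_u+xw_{u+1}.\]
Multiplying by $x^u$ and summing gives
\[w_0=\sum_{j=1}^m\Bigl(\sum_{u\geq0}x^us_{uj}\Bigr)z_j+\partial\Bigl(\sum_{u\geq0}x^uy_u\Bigr),\]
as one checks in each $X^{(t)}$, where the sums are finite. Hence the classes of $z_1,\dots,z_m$ generate $\HH_i(X)$.
\end{proof}

\begin{lem}\label{lem:hom}
Let $T$ be a complex of $\fa$-torsion $R$-modules, and let $X$ be a complete $S$-complex.
\begin{enumerate}[\rm(a)]
\item\label{h1} $\RHom_R(T,-)$ takes $K$-equivalences of $R$-complexes to isomorphisms.
\item\label{h2} $\RHom_S(-,X)$ takes $K$-equivalences of $S$-complexes to isomorphisms.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Z$ be the cone of a $K$-equivalence, so that $K\otimes Z\simeq0$. Let $W$ be $\RHom_R(T,Z)$ in case~\eqref{h1} and $\RHom_S(Z,X)$ in case~\eqref{h2}. Compute $W$ by resolving only $Z$, semi-injectively in the first case and semi-projectively in the second. Then $W$ is complete by Example~\ref{ex:complete}, and $K\otimes W\simeq0$ by Fact~\ref{fact:K}\eqref{K3}. Lemma~\ref{lem:nak} gives $W\simeq0$.
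\end{proof}

\begin{lem}\label{lem:unit}
Let $\chi\colon S\to W$ be either of the homothety morphisms $\chi_C$ and $\chi_M$ of Definition~\ref{defn:sd}. Then $\chi$ is an isomorphism if and only if $W\simeq S$ in $\D(R)$.
\end{lem}

\begin{proof}
First, every $R$-linear map $g\colon S\to S$ is multiplication by $g(1)$. Indeed, the difference of these two maps vanishes on the image of $R$, so it carries $S=R+\fa^tS$ into $\fa^tS$ for every $t$; and $\bigcap_t\fa^tS=0$. Thus $\End_R(S)=S$.

Assume that $W\simeq S$ in $\D(R)$; the other implication is trivial. Then $\HH_i(W)=0$ for $i\neq0$, and $B=\HH_0(W)$ is isomorphic to $S$ as an $R$-module. Moreover, $B$ is the $R$-algebra $\End_{\D(S)}(C)$ or $\End_{\D(R)}(M)$, and $\HH_0(\chi)$ is an $R$-algebra map. Left multiplication defines an injective $R$-algebra map
\[\lambda\colon B\to\End_R(B)\cong\End_R(S)=S.\]
The composite $\lambda\circ\HH_0(\chi)\colon S\to S$ is $R$-linear and fixes $1$, so it is the identity. Therefore $\lambda$ is bijective, with inverse $\HH_0(\chi)$.
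\end{proof}

\section{Characterizing Adic Semidualizing Complexes}

We now prove the main theorem and deduce Theorem~\ref{thm:B}.

\begin{prop}\label{prop:compare}
Let $M\in\Db(R)$ be torsion, with flat resolution $F$.
\begin{enumerate}[\rm(a)]
\item\label{cmp1} $M$ is $\fa$-adically finite if and only if $\wh F\in\Dfb(S)$.
\item\label{cmp2} $\RHom_R(M,M)\simeq\RHom_S(\wh F,\wh F)$ in $\D(R)$.
\end{enumerate}
\end{prop}

\begin{proof}
\eqref{cmp1} Lemma~\ref{lem:flat} gives $\HH_i(K\otimes M)\cong\HH_i(K\otimes\wh F)$. These modules are killed by $\fa$, so finite generation over $R$ and over $S$ are the same for them. Thus $M$ is $\fa$-adically finite if and only if $K\otimes\wh F\in\Dfb(S)$. This holds if $\wh F\in\Dfb(S)$, and the converse is Lemma~\ref{lem:nak}.

\eqref{cmp2} By Fact~\ref{fact:J}, we have $F\simeq M\simeq J$ for a complex $J$ of $\fa$-torsion modules. Hence
\[\RHom_R(F,F)\simeq\RHom_R(F,\wh F)\simeq\RHom_S(S\otimes F,\wh F)\simeq\RHom_S(\wh F,\wh F).\]
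The middle step is adjointness. The outer steps are the two parts of Lemma~\ref{lem:hom}, applied to the two $K$-equivalences of Lemma~\ref{lem:flat}.
\end{proof}

\begin{thm}[{\cite[Theorem 4.6]{SW}}]\label{thm:main}
For $M\in\Db(R)$, the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $M$ is $\fa$-adically semidualizing.
\item $M$ is $\fa$-adically finite, and $\RHom_R(M,M)\simeq S$ in $\D(R)$.
\item $M$ is torsion, and $\LL(M)$ is a semidualizing $S$-complex.
\end{enumerate}
\end{thm}

\begin{proof}
Each condition includes that $M$ is torsion, so assume this, and let $F$ be a flat resolution of $M$. Lemma~\ref{lem:unit} shows that (i) is equivalent to (ii). It also shows that (iii) holds if and only if $\wh F\in\Dfb(S)$ and $\RHom_S(\wh F,\wh F)\simeq S$ in $\D(R)$. By Proposition~\ref{prop:compare}, this is (ii).
\end{proof}

Theorem~\ref{thm:B} is the case where $M$ is a module, once its finiteness condition is translated by the next well-known lemma.

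\begin{lem}\label{lem:ext}
For $M\in\Db(R)$, one has $K\otimes M\in\Dfb(R)$ if and only if each $\Ext^i_R(R/\fa,M)$ is finitely generated.
\end{lem}

\begin{proof}
Let $I$ be a bounded above injective resolution of $M$, and set $W=\Hom_R(R/\fa,I)$. If $K\otimes M\in\Dfb(R)$, then $K\otimes W\simeq\RHom_R(R/\fa,K\otimes M)$ lies in $\Df(R)$. So does $W$, which is a direct summand of $K\otimes W$ because $\fa W=0$.

Conversely, let $W\in\Df(R)$. As $W$ is bounded above, $\RHom_R(N,M)\simeq\RHom_{R/\fa}(N,W)$ lies in $\Df(R)$ for each finitely generated $R/\fa$-module $N$. Apply this to the modules $\HH_i(K)$. The truncation triangles of $K$ then show that $\shift^{-n}K\otimes M\simeq\RHom_R(K,M)$ lies in $\Df(R)$, and its homology is bounded.
\end{proof}

\section{Transfer to the Completion}\label{sec:transfer}

In this section we invert $\LL$ and obtain Theorem~\ref{thm:C}. Let $\Cech=\bigotimes_j(R\to R_{x_j})$ be the \v{C}ech complex, placed in degrees $0,\dots,-n$. The functor $\Cech\otimes-$ is the usual model for derived local cohomology $\mathbf{R}\Gamma_{\fa}$, but we need only the following properties.

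\begin{lem}\label{lem:cech}
\begin{enumerate}[\rm(a)]
\item\label{ce1} For every $R$-complex $X$, the complex $\Cech\otimes X$ is torsion, and the projection $\Cech\otimes X\to X$ is a $K$-equivalence.
\item\label{ce2} A $K$-equivalence between torsion complexes is a quasiisomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
\eqref{ce1} Inverting any $x_j$ makes $\Cech$ contractible, so $\Cech\otimes X$ is torsion. The kernel of the projection has a finite filtration whose quotients are shifts of localizations $X_y$ with $y\in\fa$. Each $K\otimes X_y$ is exact by Fact~\ref{fact:K}\eqref{K2}.

\eqref{ce2} Let $Z$ be a torsion complex with $\HH(Z)\neq0$, and let $x\in\fa$. Then $x$ is not injective on $\HH(Z)$. By Fact~\ref{fact:K}\eqref{K1}, the complex $K(x)\otimes Z$ is again torsion with nonzero homology. Iterating gives $\HH(K\otimes Z)\neq0$. Now apply this to the cone.
\end{proof}

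\begin{thm}[{\cite[Theorems 5.10 and 5.14]{SW}}]\label{thm:bij}
\
\begin{enumerate}[\rm(a)]
\item\label{b1} The functor $\LL$ induces a bijection $\s^{\fa}(R)\to\s(S)$. Its inverse sends $C$ to $\Cech\otimes C$, viewed as an $R$-complex.
\item\label{b2} Restriction of scalars induces a bijection $\s^{\fa S}(S)\to\s^{\fa}(R)$. Its inverse is induced by $S\otimes-$.
\end{enumerate}
\end{thm}

\begin{proof}
\eqref{b1} Let $M\in\Db(R)$ be torsion, with flat resolution $F$. By Lemmas~\ref{lem:flat} and~\ref{lem:cech}\eqref{ce1}, the maps
\[F\leftarrow\Cech\otimes F\to\Cech\otimes\wh F\]
are $K$-equivalences between torsion complexes. So $M\simeq\Cech\otimes\LL(M)$ in $\D(R)$ by Lemma~\ref{lem:cech}\eqref{ce2}.

In the other direction, let $C\in\Dfb(S)$. We may assume that $C$ consists of finitely generated $S$-modules, so $\wh C=C$. The complex $\Cech\otimes C$ is torsion and lies in $\Db(R)$; let $F$ be a flat resolution of it over $R$. The composite $f\colon F\to\Cech\otimes C\to C$ is a $K$-equivalence, and it factors as $F\to\wh F\xrightarrow{\wh f}C$. By Lemma~\ref{lem:flat}, the $S$-linear map $\wh f$ is a $K$-equivalence. Its cone is the completion of the cone of $f$, so it is exact by Lemma~\ref{lem:nak}. Thus $\LL(\Cech\otimes C)\simeq C$ in $\D(S)$.

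Both constructions commute with shifts. By Theorem~\ref{thm:main}, they restrict to inverse bijections between $\s^{\fa}(R)$ and $\s(S)$.

\eqref{b2} Apply part~\eqref{b1} to the ring $S$ and the ideal $\fa S$. It shows that $C\mapsto\Cech\otimes C$, now viewed over $S$, is a bijection $\s(S)\to\s^{\fa S}(S)$. Following this by restriction of scalars gives the bijection $\s(S)\to\s^{\fa}(R)$ of part~\eqref{b1}. Hence restriction is a well-defined bijection $\s^{\fa S}(S)\to\s^{\fa}(R)$. If $N$ is a torsion $S$-complex, then multiplication $S\otimes N\to N$ is a quasiisomorphism, since $S$ is flat and $S\otimes\HH_i(N)\cong\HH_i(N)$. This identifies the inverse.
\end{proof}

\begin{disc}
The inverse in part~\eqref{b2} is also described in~\cite{SW} as derived local cohomology with values in $\D(S)$. That functor sends a torsion complex $M\in\Db(R)$ to the $S$-complex $J$ of Fact~\ref{fact:J}, and $J\cong S\otimes J\simeq S\otimes M$.
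\end{disc}

\section{Dualizing Complexes}\label{sec:dual}

It remains to treat the injective hull $E=E_R(k)$, where $(R,\m,k)$ is local and $\fa=\m$. We use the classical facts that $E$ is $\m$-torsion, that $E$ is injective over $S$, and that $\Hom_R(E,E)\cong S$; see~\cite[Theorems~18.4 and~18.6]{Ma}. They do not depend on the Cohen Structure Theorem.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Since $E$ is injective and $\Hom_R(k,E)\cong k$, condition (ii) of Theorem~\ref{thm:B} holds for $E$. So $\wh F$ is semidualizing over $S$.

By Lemma~\ref{lem:flat}, we have $K\otimes\wh F\simeq K\otimes S\otimes F\simeq K\otimes E$ in $\D(S)$. The last complex consists of injective $S$-modules in degrees $0,\dots,n$. Let $N$ be an $S$-module with projective resolution $P$. The complex $W=\Hom_S(P,\wh F)$ is complete, and
\[K\otimes W\simeq\RHom_S(N,K\otimes\wh F)\simeq\Hom_S(N,K\otimes E)\]
has no homology in negative degrees. By Lemma~\ref{lem:nak}, neither does $W$. That is, $\Ext^j_S(N,\wh F)=0$ for all $j>0$ and all $N$. Hence $\wh F$ has finite injective dimension over $S$, by the usual Ext criterion~\cite[2.4.I]{AF}.
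\end{proof}

\end{document}
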